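\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\RCA}{{\rm RCA}_{0}}
\newcommand{\WKL}{{\rm WKL}_{0}}
\newcommand{\ACA}{{\rm ACA}_{0}}
\newcommand{\RT}{{\rm RT}^{2}_{2}}
\newcommand{\WO}{{\rm WO}}
\newcommand{\WF}{{\rm WF}}
\newcommand{\WOP}{{\rm WOP}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\g}{{\sf g}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ns}{\mathbin{\#}}

\begin{document}

\title{Proof-theoretic strengths of arbitrary well-ordering principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
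We compute the proof-theoretic ordinal of the well-ordering principle for an arbitrary computable functional. Over $\RCA$ it is the least ordinal above $\omega$ closed under multiplication and under the rank function of a Shoenfield tree. The formula holds for every true sentence $\forall X\exists Y\,\Pi^{0}_{2}$, and the ordinal is not raised by weak K\"onig's lemma together with Ramsey's theorem for pairs. The existence of $\omega$-models of such a sentence is characterized by a derivative. The least fixed point formula itself fails for general functionals.
\end{abstract}

\section{Introduction}

This note determines the strength of the statement $\WOP(\g)$, `$\g$ sends well-orderings to well-orderings', for an arbitrary computable functional $\g$. Our reference for subsystems of second-order arithmetic is \cite{Simpson}.

\begin{definition}{\rm
For a binary relation $A=(A,\lhd)$ on a set of natural numbers, $\WF(A)$ says that $A$ has no infinite descending sequence. $\WO(A)$ says in addition that $A$ is a linear ordering, and
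\[
\WOP(\g):\Leftrightarrow\forall X\,(\WO(X)\to\WO(\g(X))).
\]
For well-founded $A$ put $\rk(a)=\sup\{\rk(b)+1:b\lhd a\}$ and $\|A\|=\sup\{\rk(a)+1:a\in A\}$. The \textit{proof-theoretic ordinal} $|T|$ of a theory $T$ is the supremum of $\|A\|$ over the primitive recursive relations $A$ with $T\vdash\WF(A)$.
}\end{definition}

When $T$ contains $\ACA$, linear orderings give the same supremum, by the Kleene--Brouwer construction. The subject starts with the following result.

\begin{theorem}\label{th:Girard}{\rm (Girard \cite{Girard87})}
$\RCA$ proves that $\WOP(\lambda X.\omega^{X})$ is equivalent to arithmetical comprehension.
\end{theorem}

Further equivalences, such as those in \cite{AR,MM}, led Arai to the conjecture that the ordinal of the principle for a normal function is its least fixed point. He proved it under assumptions on the presentation of the function.

\begin{theorem}\label{th:Arai}{\rm (Arai \cite{Arai17,Arai20})}
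Let a normal function $\g$ be given by an extendible term structure, and its derivative $\g'$ by an exponential term structure obeying the fixed point equations of \cite{Arai20}.
\begin{enumerate}
\item $|\ACA+\WOP(\g)|=\g'(0)$.
\item Over $\ACA$, $\WOP(\g')$ holds iff every set lies in a countable coded $\omega$-model of $\ACA+\WOP(\g)$.
\end{enumerate}
\end{theorem}

Buriola and Weiermann \cite{BW} extended the first part to weakly increasing functions. Pakhomov and Walsh \cite{PW} related iterated $\omega$-model reflection over $\ACA$ to the Veblen hierarchy. The closest work is the recent preprint of Buriola, Cozzi, Dammrau and Freund \cite{BCDF}, which lowers the base theory to $\RCA$. For predilators $D$ meeting some side conditions, they reduce $\RCA+\WOP(D)$ to the well-foundedness of the iterates $D^{n}(0)$ and obtain its ordinal.

These ordinals are expressed through the order types of $\g(X)$. For a general functional this is impossible, see Proposition \ref{prp:sharp}. We use the rank of a Shoenfield tree instead.

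We write $\sigma,\tau,\eta$ for finite sequences and $\bar f(n)=\la f(0),\dots,f(n-1)\ra$. A tuple of sequences of equal length is identified with a sequence of tuples. A \textit{tree} is a non-empty set of sequences closed under initial segments. A \textit{ranking} of a tree $P$ in a relation $A$ is a map $r:P\to A$ with $r(\sigma*\la i\ra)\lhd r(\sigma)$ whenever $\sigma*\la i\ra\in P$.

\begin{definition}\label{df:principle}{\rm
A \textit{principle} is a sentence
\[
\Phi_{R}:\Leftrightarrow\forall f\exists h\forall n\,[(\bar f(n),\bar h(n))\in R],
\]
where $R$ is a primitive recursive tree of pairs. Such an $h$ is a \textit{solution} for $f$.

Let $R_{\sigma}$ be the finite tree of all $\tau$ with $|\tau|\le|\sigma|$, all entries $<|\sigma|$, and $(\sigma\res|\tau|,\tau)\in R$. The \textit{Shoenfield tree} $S_{R}(A)$ consists of the pairs $(\sigma,\ell)$ such that $\ell$ is a ranking of $R_{\sigma}$ in $A$, with
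\[
(\sigma',\ell')\lhd(\sigma,\ell):\Leftrightarrow\sigma\subsetneq\sigma'\ \&\ \ell\subseteq\ell'.
\]
If $\Phi_{R}$ is true, its \textit{rank function} on countable ordinals is $\rho_{R}(\alpha)=\|S_{R}(\alpha)\|$.
}\end{definition}

Introducing Skolem functions, one sees in $\RCA$ that every sentence $\forall\vec X[\varphi\to\exists\vec Y\psi]$ with $\Sigma^{0}_{3}$-formulas $\varphi,\psi$ is equivalent to a principle. This covers $\WOP(\g)$ for every computable $\g$. It also covers every sentence $\forall X\exists Y\,\Pi^{0}_{2}$, for instance Ramsey's theorem $\RT$ for pairs and two colours. Over $\ACA$ every $\Pi^{1}_{2}$-sentence is equivalent to a principle, by the Kleene normal form.

\begin{theorem}\label{th:main}
Let $\Phi$ be the conjunction of true principles $\Phi_{R_{1}},\dots,\Phi_{R_{m}}$.
\begin{enumerate}
\item $|\RCA+\Phi|=|\WKL+\RT+\Phi|$ is the least ordinal $>\omega$ closed under multiplication and under $\rho_{R_{1}},\dots,\rho_{R_{m}}$.
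\item $|\ACA+\Phi|$ is the least epsilon number closed under $\rho_{R_{1}},\dots,\rho_{R_{m}}$.
\end{enumerate}
\end{theorem}

The first part does not reduce to the case of dilators, since these are not $\Pi^{1}_{2}$-complete over $\RCA$ \cite{Freund}. For a dilator (Definition \ref{df:dilator}) the order types suffice.

\begin{theorem}\label{th:dilator}
Let $D$ be a dilator and $\Phi=\WOP(D)$. Then Theorem \ref{th:main} holds with $\alpha\mapsto\|D(\alpha)\|$ in place of the rank functions. Each of the three ordinals is a supremum of provable well-orderings.
\end{theorem}

Suppose that $D$ is normal and that its least fixed point has the form $\omega^{\omega^{\xi}}$ with $\xi>0$. Then this fixed point is the ordinal of $\WOP(D)$ over every base theory between $\RCA$ and $\WKL+\RT$. Neither theorem extends to the next larger class.

\begin{proposition}\label{prp:sharp}
\begin{enumerate}
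\item For each recursive ordinal $\beta$ there is a computable functional $\g$ such that $\g(X)\cong\omega^{1+X}$ for all well-orderings $X$, but $|\RCA+\WOP(\g)|>\beta$.
\item There is a true sentence $\Psi$ of the form $\forall X\exists Y\,\Pi^{0}_{3}$ with $|\RCA+\Psi|=\omega^{\omega}$ and $|\RCA+\RT+\Psi|>\varepsilon_{0}$.
\end{enumerate}
\end{proposition}

Thus the least fixed point conjecture is false for arbitrary presentations of normal functions, and some uniformity of $\g$ has to be understood in \cite{BW}.

Definition \ref{df:G} attaches to $\Phi$ an operator $G$, its finite iterates $G^{n}$, and a derivative $G'$. For true $\Phi$ the derivative enumerates the closure ordinals that occur in Theorem \ref{th:main}.1. In the next theorem $\Phi$ need not be true.

\begin{theorem}\label{th:model}
Let $\Phi$ be a conjunction of principles, or $\WOP(D)$ for a predilator $D$.
\begin{enumerate}
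\item $\RCA+\Phi$ and $\RCA+\{\WF(G^{n}):n<\omega\}$ prove the same sentences of the form $\forall X\,\Pi^{0}_{3}$.
\item Over $\ACA$, $\forall X(\WO(X)\to\WF(G'(X)))$ holds iff every set lies in a countable coded $\omega$-model of $\RCA+\Phi$.
\end{enumerate}
\end{theorem}

For the predilator $D(X)+\omega^{X}$ the second part characterizes $\omega$-models of $\ACA+\WOP(D)$. This is Theorem \ref{th:Arai}.2 without normality, and with a derivative that is constructed rather than assumed.

The formulas for $\RCA$ and $\ACA$ in Theorem \ref{th:dilator}, and the dilator case of Theorem \ref{th:model}.1, should be credited in substance to \cite{BCDF}. (Only excerpts of that preprint were available to me.) The contributions of this note are the treatment of arbitrary principles, the addition of $\RT$ to any of them, and Theorem \ref{th:model}.2. The case $m=0$ of Theorem \ref{th:main}.1 follows from the conservation theorem of Patey and Yokoyama \cite{PY}. For $\RT$ over particular ordinals see \cite{KY,LPY}, and for weak K\"onig's lemma see \cite{FU}.

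Two limitations should be stated. For $\RT$ we obtain equality of ordinals and not conservation. Also, over $\RCA$ the lower bound for a general principle is witnessed by well-founded relations, and we do not claim that linear orderings suffice.

Section \ref{sect:term} introduces the term structures and gives the lower bounds. Section \ref{sect:schema} derives the three theorems from an elimination theorem and from bounds on rank functions. These two ingredients are established in sections \ref{sect:elim} and \ref{sect:ramsey}.

\section{Term structures and trees}\label{sect:term}

Codes of sequences increase under extension, $(x)_{0}$ is the first component of the pair $x$, and $k^{(n)}$ is the constant sequence of length $n$ with value $k$.

In the sum $A+B$ all of $A$ lies below all of $B$. The product $A\times B$ is lexicographic: $(a,b)\lhd(a',b')$ iff $a\lhd a'$, or $a=a'$ and $b\lhd b'$. Thus $\|A+B\|=\|A\|+\|B\|$ and $\|A\times B\|=\|B\|\cdot\|A\|$. $\RCA$ proves that both operations preserve $\WF$. For the product, either the first coordinate of a descending sequence drops infinitely often, or the second descends from some point on.

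\begin{definition}\label{df:dilator}{\rm
A \textit{predilator} $D$ is given by a primitive recursive set of function symbols and a primitive recursive rule for comparing terms, such that $\RCA$ proves the following for linear orderings $X,Y$.
\begin{enumerate}
\item The rule linearly orders the set $D(X)$ of terms ${\sf t}(x_{1},\dots,x_{k})$ with $x_{1}<_{X}\dots<_{X}x_{k}$.
\item (Indiscernibility) A comparison depends only on the two symbols and on the relative order of the arguments. Hence an embedding $q:X\to Y$ induces an embedding $D(q):D(X)\to D(Y)$ by substitution.
\item (Monotonicity) If $q\le q'$ pointwise, then $D(q)\le D(q')$ pointwise.
\end{enumerate}
$D$ is a \textit{dilator} if $\WOP(D)$ is true.
}\end{definition}

This is Girard's notion \cite{Girard81} in normal form, cf.\,\cite[section 2]{Freund}. We need a specific tree for $\WOP(D)$. Let $E$ be the predilator $E(X)=(D(X)+1)\times\omega$.

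\begin{definition}{\rm
A sequence $\sigma$ is \textit{good} if each $\sigma(i)$ is a pair $\la X_{i},e_{i}\ra$ such that:
\begin{itemize}
\item $X_{i}$ is a linear ordering on a subset of $\{0,\dots,i\}$, and $e_{i}\in E(X_{i})$;
\item for $i+1<|\sigma|$, $X_{i}$ is the restriction of $X_{i+1}$ to $\{0,\dots,i\}$, and $e_{i+1}<e_{i}$.
\end{itemize}
A pair $(\sigma,\tau)$ of equal length is in $R_{D}$ if the following holds whenever $0<n\le|\sigma|$ and $\sigma\res n$ is good: the entries $<n$ of $\tau\res n$, in their order of occurrence, form a descending sequence in $X_{n-1}$.
}\end{definition}

\begin{proposition}
$\RCA$ proves $\Phi_{R_{D}}\leftrightarrow\WOP(D)$.
\end{proposition}
\bprf
If $k$ is least such that $\bar f(k+1)$ is not good, the constant function $k$ is a solution for $f$. If there is no such $k$, the $e_{i}$ descend in $E(X)$ for $X=\bigcup_{i}X_{i}$, and the solutions are the descending sequences in $X$. Since $\WOP(D)$ implies $\WOP(E)$, it implies $\Phi_{R_{D}}$.

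Conversely let $t_{1}>t_{2}>\cdots$ in $D(X)$, and let $t_{0}$ be the top of $D(X)+1$. Choose $0=n_{0}<n_{1}<\cdots$ such that the arguments of $t_{j}$ are numbers $\le n_{j}$. Put $e_{i}=(t_{j},n_{j+1}-i)$ for $n_{j}\le i<n_{j+1}$, and let $X_{i}$ be the restriction of $X$ to $\{0,\dots,i\}$. A solution for $i\mapsto\la X_{i},e_{i}\ra$ descends in $X$.
\eprf

\begin{definition}\label{df:G}{\rm
We treat two cases in parallel.
\begin{description}
\item[Tree case.] $\Phi$ is the conjunction of $\Phi_{R_{1}},\dots,\Phi_{R_{m}}$, the variable $A$ ranges over relations, and
$G(A)=\omega+(A\times A)+S_{R_{1}}(A)+\dots+S_{R_{m}}(A)$.
\item[Dilator case.] $\Phi$ is $\WOP(D)$, $m=1$, $R_{1}=R_{D}$, the variable $A$ ranges over linear orderings, and
$G(A)=\omega+(A\times A)+D(A)$.
\end{description}
Let $A^{+}=A+G(A)$. For a linear ordering $Y$ let
\[
G^{Y}=\sum_{y\in Y}G(A_{y}),\quad\mbox{where }A_{y}=G^{Y\res y}.
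\]
Here $Y\res y$ is the segment below $y$, and the sum consists of the pairs $\la y,t\ra$ with $t\in G(A_{y})$. Finally $G'(X)=G^{\omega\cdot(1+X)}$.
}\end{definition}

An element of $G(A)$ mentions finitely many elements of $A$, all with smaller codes. Membership and comparison in $G(A)$ depend only on the restriction of $A$ to the elements mentioned. So $G^{Y}$ is defined by recursion on codes, primitive recursively in $Y$, whether or not $Y$ is well-founded. In the dilator case it is linear, by induction on codes. If $y+1$ is the successor of $y$, we identify $A_{y+1}$ with $A_{y}^{+}$. In particular $G^{0}=\emptyset$ and $G^{n+1}=(G^{n})^{+}$.

\begin{proposition}\label{prp:pres}
$\RCA+\Phi$ proves $\WF(A)\to\WF(G(A))$.
\end{proposition}
\bprf
Only $S_{R}(A)$ needs attention. The union of a descending sequence in it is a function $f$ together with a ranking $\ell$ of $\bigcup_{n}R_{\bar f(n)}$ in $A$. If $h$ is a solution for $f$, then $n\mapsto\ell(\bar h(n))$ descends in $A$.
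\eprf

\begin{proposition}\label{prp:rank}
If $\Phi_{R}$ is true and $A$ is well-founded, then $\|S_{R}(A)\|=\rho_{R}(\|A\|)$.
\end{proposition}
\bprf
Composing rankings with $\rk$ gives $\le$. For $\ge$, turn a ranking $\ell$ in $\|A\|$ into a ranking $\ell^{*}$ in $A$ as follows. Let $\ell^{*}(\la\ra)$ be the first $a\in A$ with $\rk(a)\ge\ell(\la\ra)$. Let $\ell^{*}(\tau*\la i\ra)$ be the first $a\lhd\ell^{*}(\tau)$ with $\rk(a)\ge\ell(\tau*\la i\ra)$. Since $\ell^{*}(\tau)$ depends only on the values of $\ell$ along $\tau$, the map $(\sigma,\ell)\mapsto(\sigma,\ell^{*})$ preserves $\lhd$.
\eprf

Let $\Phi$ be true. A \textit{closure ordinal} is a countable ordinal $>\omega$ closed under multiplication and under the $\rho_{R_{i}}$ (tree case) or $D$ (dilator case). These functions are weakly increasing, and $\xi\mapsto\|G^{\xi}\|$ is strictly increasing and continuous. So $\|G^{\xi}\|$ is a closure ordinal for limit $\xi$. Conversely, for a closure ordinal $\lambda$ the least $\xi$ with $\|G^{\xi}\|\ge\lambda$ is a limit, whence $\|G^{\xi}\|=\lambda$. Thus $G'$ enumerates the closure ordinals, and the least one is $\sup_{n}\|G^{n}\|$.

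The lower bounds follow. By Proposition \ref{prp:pres}, $\RCA+\Phi$ proves each $\WF(G^{n})$, and these relations are linear in the dilator case. In the tree case $|\ACA+\Phi|$ is a closure ordinal by Propositions \ref{prp:pres} and \ref{prp:rank}, and an epsilon number by Theorem \ref{th:Girard}. In the dilator case over $\ACA$, use the iterates for $D(X)+\omega^{X}$.

\medskip\noindent
({\bf Proof} of Proposition \ref{prp:sharp}.1).
Let $W$ be a primitive recursive well-ordering of type $>\beta$. Let $x_{0}<x_{1}<\cdots$ list the field of $X$ in the usual order of the numbers. Let $K(X)$ consist of those $x_{i}$ for which $(x_{0})_{0},\dots,(x_{i})_{0}$ descends in $W$, in the reverse of the usual order. Put $\g(X)=K(X)+\omega^{1+X}$. As $K(X)$ is finite, $\g(X)\cong\omega^{1+X}$ for every well-ordering $X$.

Now argue in $\RCA$, and suppose that $w_{0},w_{1},\dots$ descends in $W$. Choose pairs $x_{i}=\la w_{i},k_{i}\ra$ with increasing codes. The set $X=\{x_{i}:i\in\mathbb{N}\}$ with the usual order is a well-ordering, but $K(X)$ is its reverse. Hence $\WOP(\g)$ implies $\WF(W)$.
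\eprf

\section{Proof schema}\label{sect:schema}

Starting from a tree $P_{0}$, we adjoin solutions of principles one at a time. A proof from $\Phi$ will show that one of the resulting trees has a small ranking. We then remove the adjoined functions in reverse order. Recursive comprehension and $\Sigma^{0}_{1}$-induction are handled by the following trees.

\begin{definition}{\rm
Let $\theta(x,v,\eta)$ be a decidable predicate. A \textit{$\theta$-list} is a sequence $s$ such that each $s(x)$ is a pair $\la v,\eta\ra$ with $\theta(x,v,\eta)$. It is \textit{compatible} with $\sigma$ if each of these $\eta$ is comparable with $\sigma$. The tree $C_{\theta}$ consists of the pairs $(\sigma,\tau)$ of equal length such that one of the following holds.
\begin{enumerate}
\item[(i)] $\tau$ is a $\theta$-list compatible with $\sigma$.
\item[(ii)] $\tau=s^{(|\sigma|)}$ for a $\theta$-list $s$ compatible with $\sigma$, and there are no $v<|\sigma|$ and $\eta\subseteq\sigma$ with $\theta(|s|,v,\eta)$.
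\end{enumerate}
}\end{definition}

An \textit{instruction} is a pair $(R,j)$, where $j$ is a number and $R$ is one of $R_{1},\dots,R_{m}$ or a tree $C_{\theta}$ with primitive recursive $\theta$. Fix an effective list of all instructions in which the $k$-th one has $j\le k$.

Given $P_{0}$, we define trees $P_{k}$ of tuples $\sigma=(\sigma_{0},\dots,\sigma_{k})$. If the $k$-th instruction is $(R,j)$, then
\[
P_{k+1}=\{(\sigma,\tau):\sigma\in P_{k}\ \&\ (\pi\sigma,\tau)\in R\}.
\]
Here $\pi\sigma=(\sigma_{0},\dots,\sigma_{j})$ when $R=C_{\theta}$, and $\pi\sigma=\la(\sigma_{j}(x))_{0}:x<|\sigma|\ra$ when $R=R_{i}$. For functions $f_{0},f_{1},\dots$ write $F_{k}(n)=(\bar f_{0}(n),\dots,\bar f_{k}(n))$.

\begin{lemma}\label{lem:path}
Suppose $F_{k}(n)\in P_{k}$ for all $k,n$.
\begin{enumerate}
\item Let $\varphi(x,v)$ be $\exists y\,\theta(x,v,F_{j}(y))$ with primitive recursive $\theta$. Either there is a least $x$ with $\lnot\exists v\,\varphi(x,v)$, or $\forall x\,\varphi(x,(f_{k}(x))_{0})$ holds for some $k$.
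\item For all $i,j$, some $f_{k}$ is a solution for $x\mapsto(f_{j}(x))_{0}$ in the sense of $R_{i}$.
\end{enumerate}
The proof uses only universal facts about the coding of sequences.
\end{lemma}
\bprf
The second part is immediate. For the first, let $f_{k}$ be the function adjoined by the instruction $(C_{\theta},j)$. Note that an $\eta$ comparable with all long $F_{j}(n)$ equals $F_{j}(|\eta|)$. If (i) holds for $(F_{j}(n),\bar f_{k}(n))$ for every $n$, we get the second alternative. Otherwise (ii) holds for all large $n$, with $s=f_{k}(0)$. Then $|s|$ is the least $x$ with $\lnot\exists v\,\varphi(x,v)$.
\eprf

The next two theorems are proved in sections \ref{sect:elim} and \ref{sect:ramsey}.

\begin{theorem}\label{th:elim}{\rm (Elimination)}
$\RCA$ proves the following. Let $P$ be a tree, $\pi$ a function applied to sequences entry by entry, and $R$ one of $R_{1},\dots,R_{m}$ or a tree $C_{\theta}$. Let
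\[
Q=\{(\sigma,\tau):\sigma\in P\ \&\ (\pi\sigma,\tau)\in R\}.
\]
From a ranking of $Q$ in $A$ one can compute a ranking of $P$ in $A^{++++}$, uniformly in all the data.
\end{theorem}

\begin{theorem}\label{th:bounds}
Let $\lambda>\omega$ be a countable ordinal closed under multiplication.
\begin{enumerate}
\item If $\lambda$ is closed under a dilator $D$, then it is closed under $\rho_{R_{D}}$.
\item Weak K\"onig's lemma and $\RT$ are equivalent over $\RCA$ to fixed principles under whose rank functions $\lambda$ is closed.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:model}.1}

The use of term models in the next lemma is standard, cf.\,\cite{Avigad}.

\begin{lemma}\label{lem:Herbrand}
Let $P_{0}$ be primitive recursive, and let $\RCA+\Phi$ prove that $P_{0}$ has no path. Then for some $n$, $\RCA$ proves that $P_{0}$ has a ranking in $G^{n}$.
\end{lemma}
\bprf
Let $L$ have symbols for the primitive recursive functions and unary symbols $\bar f_{0},\bar f_{1},\dots$. Let $U$ consist of the universal sentences about primitive recursive functions that $\RCA$ proves, together with the universal closures of
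\[
|\bar f_{k}(x)|=x,\qquad x\le y\to\bar f_{k}(x)=\bar f_{k}(y)\res x,\qquad F_{k}(x)\in P_{k}
\]
for each $k$. We claim that $U$ is inconsistent.

Otherwise $U$, being universal, has a model $N$ in which every element is the value of a closed term. Each term is majorized in $N$ by a monotone term. Hence a bounded formula can be evaluated primitive recursively from a long enough $F_{j}(y)$, and one can test primitive recursively whether $F_{j}(y)$ is long enough. As parameters are closed terms, every $\Sigma_{1}$-formula $\varphi(x,v)$ of $L$ with parameters is equivalent in $N$ to one of the form $\exists y\,\theta(x,v,F_{j}(y))$.

Lemma \ref{lem:path}.1 now shows that $N$ satisfies $\Sigma_{1}$-induction for $L$. So its $\Delta_{1}$-definable sets form a model of $\RCA$ \cite[Lemma IX.1.8]{Simpson}. Every function in this model has a $\Sigma_{1}$-graph, and therefore equals $x\mapsto(f_{k}(x))_{0}$ for some $k$. By Lemma \ref{lem:path}.2 the model satisfies $\Phi$. But $f_{0}$ is a path through $P_{0}$, a contradiction.

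By Herbrand's theorem, some finite set of closed instances of axioms of $U$ is inconsistent. Let $k$ bound the indices of the symbols $\bar f_{j}$ in these instances. Let $t_{1},\dots,t_{l}$ be the terms occurring there as arguments of some $\bar f_{j}$, listed so that subterms come first.

Argue in $\RCA$. For $\sigma\in P_{k}$ interpret $\bar f_{j}(x)$ as $\sigma_{j}\res\min\{x,|\sigma|\}$, and let $t^{\sigma}$ be the resulting value of $t$. If every $t_{i}^{\sigma}$ were $\le|\sigma|$, all the instances would be true. So there is a least $i$ with $t_{i}^{\sigma}>|\sigma|$. Put
\[
r(\sigma)=(l-i,\ t_{i}^{\sigma}-|\sigma|).
\]
Passing to a child of $\sigma$ leaves the values of $t_{1},\dots,t_{i}$ unchanged. Hence either $i$ increases, or $i$ stays and the second coordinate drops. So $r$ is a ranking of $P_{k}$ in $\omega\times\omega$, which embeds into $G^{2}$. Applying Theorem \ref{th:elim} $k$ times, we obtain a ranking of $P_{0}$ in $G^{2+4k}$.
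\eprf

Over $\RCA$, a sentence $\forall X\,\Pi^{0}_{3}$ says that a certain primitive recursive tree $P_{0}$ has no path. Indeed, a path codes a counterexample $X$ together with a Skolem function. If $\RCA+\Phi$ proves the sentence, then by Lemma \ref{lem:Herbrand} so does $\RCA+\WF(G^{n})$ for some $n$. The converse inclusion follows from Proposition \ref{prp:pres}.

\subsection{Proof of Theorems \ref{th:main} and \ref{th:dilator}}

Only the upper bounds remain. Let $\lambda$ be the ordinal named in Theorem \ref{th:main}.1. Add the two principles of Theorem \ref{th:bounds}.2 to the list $R_{1},\dots,R_{m}$, and form $G$ in the tree case for the longer list. Then $\lambda$ is still a closure ordinal, so $\|G^{n}\|<\lambda$ for all $n$ by Proposition \ref{prp:rank}.

Suppose $\WKL+\RT+\Phi\vdash\WF(A)$. Lemma \ref{lem:Herbrand} gives a ranking in some $G^{n}$ of the tree of finite descending sequences in $A$. Hence $\|A\|\le\|G^{n}\|<\lambda$.

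For Theorem \ref{th:main}.2, add instead $R_{D}$ for $D(X)=\omega^{X}$. This yields $\ACA$ by Theorem \ref{th:Girard}, and every epsilon number is closed under $\rho_{R_{D}}$ by Theorem \ref{th:bounds}.1. The upper bounds in Theorem \ref{th:dilator} follow from those just proved, again by Theorem \ref{th:bounds}.1.

\subsection{Proof of Theorem \ref{th:model}.2}

We argue in $\ACA$. First assume that the $\omega$-models exist. Let $X$ be a well-ordering and $Y=\omega\cdot(1+X)$, and suppose that $d$ descends in $G^{Y}$. Take a coded $\omega$-model $\mathcal{M}$ of $\RCA+\Phi$ containing $Y$ and $d$.

The statement $\mathcal{M}\models\WF(A_{y}^{+})$ is arithmetical, and we prove it by induction along $Y$. A descending sequence in $A_{y}$ starts with some $\la z,t\ra$ where $z<_{Y}y$, and then stays in $A_{z}^{+}$. So $\mathcal{M}\models\WF(A_{y})$ by the induction hypothesis, and Proposition \ref{prp:pres} in $\mathcal{M}$ completes the step. But $d$ lies in some $A_{y}^{+}$, a contradiction.

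For the converse we search for a model, in the manner of \cite{AR,Arai20}. Given $Z$, let $P_{0}$ consist of the initial segments of its characteristic function. The trees $P_{k}$ are uniformly recursive in $Z$. The search tree $\mathcal{T}$ has at level $n$ the nodes of $P_{n}$ of length $n$. The parent of a node is obtained by deleting its last component and the last entry of each remaining component.

\medskip\noindent
{\bf Case 1}. $\mathcal{T}$ has a path. It yields $f_{0},f_{1},\dots$ with $F_{k}(n)\in P_{k}$ for all $k,n$. The sets recursive in finitely many $f_{k}$ form a coded $\omega$-model of $\RCA$ containing $Z$. By Lemma \ref{lem:path}.1 each of its functions has the form $x\mapsto(f_{k}(x))_{0}$. By Lemma \ref{lem:path}.2 the model satisfies $\Phi$.

\medskip\noindent
{\bf Case 2}. $\mathcal{T}$ has no path. Its Kleene--Brouwer ordering $X$ is a well-ordering in which children precede their parents. Let $Y=\omega\cdot(1+X)$, and write $(p,i)$ for the $i$-th point of the copy of $\omega$ belonging to $p\in\mathcal{T}$. For $p$ at level $n$ let $P[p]$ be the tree of nodes of $P_{n}$ comparable with $p$. We construct rankings $r_{p}$ of $P[p]$ in $A_{(p,5)}$.

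Let $Q=\{(\sigma,\tau)\in P_{n+1}:\sigma\in P[p]\}$, and define $r$ on $Q$ as follows.
\begin{itemize}
\item If $|q|>n$, then $p'=q\res(n+1)$ is a child of $p$ in $\mathcal{T}$, and $q\in P[p']$. Put $r(q)=r_{p'}(q)$. This lies in $A_{(p',5)}\subseteq A_{(p,0)}$.
\item If $|q|\le n$, let $r(q)$ be the element $n-|q|$ of the summand $\omega$ of $G(A_{(p,0)})$.
\end{itemize}
If all the $r_{p'}$ are rankings, then $r$ is a ranking of $Q$ in $A_{(p,1)}$. Let $r_{p}$ be computed from $r$ by Theorem \ref{th:elim}.

The recursion theorem gives a function $(p,\sigma)\mapsto r_{p}(\sigma)$, partial recursive in $Z$, that obeys these clauses. The statement that $r_{p}$ is a ranking of $P[p]$ in $A_{(p,5)}$ is arithmetical, and follows by induction along $X$. At the root we obtain a ranking of $P_{0}$ in $G^{Y}=G'(X)$. As $P_{0}$ has a path, this contradicts $\WF(G'(X))$. So Case 1 must hold, and the proof is complete.

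\section{Elimination of the principles}\label{sect:elim}

Arai uses Takeuti's embedding of a ranked relation into an ordinal, which costs an exponential. For dilators we use instead finite embeddings that decrease pointwise. Monotonicity is also used in \cite{BCDF}.

\begin{lemma}\label{lem:dil}
$\RCA$ proves that for each linear ordering $A$ there is a $\lhd$-preserving map $S_{R_{D}}(A)\to A+E(A)+1$, computable uniformly in $A$.
\end{lemma}
\bprf
Consider a node $(\sigma,\ell)$ with $|\sigma|=n$. If $n=0$, send it to the top element.

Suppose that $n>0$ and that $\sigma$ is good, with last entry $\la X_{n-1},e_{n-1}\ra$. Every descending sequence in $X_{n-1}$ belongs to $(R_{D})_{\sigma}$. For $x\in X_{n-1}$ put
\[
q(x)=\min\{\ell(\tau):\tau\mbox{ descends in }X_{n-1}\mbox{ and ends in }x\}.
\]
If $y<x$ in $X_{n-1}$ and $\tau$ attains $q(x)$, then $q(y)\le\ell(\tau*\la y\ra)<\ell(\tau)=q(x)$. So $q$ embeds $X_{n-1}$ into $A$. Send the node to $E(q)(e_{n-1})$.

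If $\sigma$ is not good, let $k$ be least such that $\sigma\res(k+1)$ is not good. Then $k^{(n)}\in(R_{D})_{\sigma}$, and we send the node to $\ell(k^{(n)})\in A$.

It suffices to compare a node of length $n>0$ with a child $(\sigma',\ell')$. If both are good, the child's embedding $q'$ is a minimum over more sequences, so $q'\le q$ on $X_{n-1}$. Monotonicity gives
\[
E(q')(e_{n})<E(q')(e_{n-1})\le E(q)(e_{n-1}).
\]
If only the parent is good, use that $A$ lies below $E(A)$. If neither is good, then $\ell'(k^{(n+1)})<\ell'(k^{(n)})=\ell(k^{(n)})$.
\eprf

In particular $\rho_{R_{D}}(\alpha)\le\alpha+\omega\cdot(\|D(\alpha)\|+1)+1$, which proves Theorem \ref{th:bounds}.1.

\medskip\noindent
({\bf Proof} of Theorem \ref{th:elim}).
Let $r$ be a ranking of $Q$ in $A$.

\medskip\noindent
{\bf Case 1}. $R$ is some $R_{i}$. For $\sigma\in P$ and $\tau\in R_{\pi\sigma}$ put $\ell_{\sigma}(\tau)=r(\sigma\res|\tau|,\tau)$. Then $\ell_{\sigma}$ is a ranking of $R_{\pi\sigma}$, and it is extended when $\sigma$ is extended. So $\sigma\mapsto(\pi\sigma,\ell_{\sigma})$ is a ranking of $P$ in $S_{R}(A)$.

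In the tree case $S_{R}(A)$ is a summand of $A^{+}$. In the dilator case we compose with the map of Lemma \ref{lem:dil}. Both $D(A)+1$ and $\omega$ embed into $A^{++}$. Hence $A+E(A)$ embeds into $A^{+++}$, and $A+E(A)+1$ into $A^{++++}$.

\medskip\noindent
{\bf Case 2}. $R=C_{\theta}$. Define $\theta$-lists $s_{\sigma}$ for $\sigma\in P$, beginning with $s_{\la\ra}=\la\ra$. Let $\sigma'$ be a child of $\sigma$. If there are $v<|\sigma'|$ and $\eta\subseteq\pi\sigma'$ with $\theta(|s_{\sigma}|,v,\eta)$, obtain $s_{\sigma'}$ by appending the least such $\la v,\eta\ra$ to $s_{\sigma}$. Otherwise put $s_{\sigma'}=s_{\sigma}$.

Then $|s_{\sigma}|\le|\sigma|$, and each $\eta$ in $s_{\sigma}$ is an initial segment of $\pi\sigma$. By clause (i) we can define
\[
a(\sigma)=r(\sigma\res|s_{\sigma}|,s_{\sigma}).
\]
Put $b(\sigma)=r(\sigma,s_{\sigma}^{(|\sigma|)})$ if this pair is in $Q$, and $b(\sigma)=a(\sigma)$ otherwise.

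If $s_{\sigma'}\ne s_{\sigma}$, then $a(\sigma')\lhd a(\sigma)$. If $s_{\sigma'}=s_{\sigma}=s$, then $a(\sigma')=a(\sigma)$, and $(\sigma',s^{(|\sigma'|)})\in Q$ by clause (ii). The parent of this pair is $(\sigma,s^{(|\sigma|)})$, so $b(\sigma')\lhd b(\sigma)$. Hence $\sigma\mapsto(a(\sigma),b(\sigma))$ is a ranking of $P$ in $A\times A$, a summand of $A^{+}$.
\eprf

\section{Ramsey's theorem for pairs}\label{sect:ramsey}

It remains to prove Theorem \ref{th:bounds}.2 and Proposition \ref{prp:sharp}.2. The rank functions are bounded by ordinary combinatorics, and nothing here has to be formalized. To my recollection, statements of the kind of Theorem \ref{th:Ramsey} occur in work of Causey and Doebele on colourings of well-founded trees. I claim no novelty for it and include a proof, which resembles the grouping arguments of \cite{PY,KY}.

A \textit{forest} is a partial ordering $(U,<)$ without infinite increasing sequences, in which the predecessors of each element form a finite chain. Ranks refer to the converse ordering, so $\rk(s)=\|U_{>s}\|$. Subsets of forests are forests. So is any family of non-empty chains closed under non-empty initial segments, ordered by end extension. Induction on ranks gives two facts.
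\begin{enumerate}
\item[(a)] If $B\ne\emptyset$ and a strictly increasing map $B\to U$ takes only values of rank $\ge\beta$, then $\|U\|\ge\beta+\|B\|$.
\item[(b)] If $\|U\|\ge\beta+\gamma$, then $\|\{s\in U:\rk(s)\ge\beta\}\|\ge\gamma$.
\end{enumerate}
We write $\#$ for the natural sum. In the next two lemmas $\kappa$ is a power of $\omega$.

\begin{lemma}\label{lem:pigeon}
Let $\|B\|\ge\kappa$, and let $d(s,t)$ be defined for $s\le t$ in $B$, with finitely many values. For a value $e$ let $B_{e}$ be the forest of non-empty chains $C\subseteq B$ for which there is $t\ge\max C$ with $d(s,t)=e$ for all $s\in C$. Then $\|B_{e}\|\ge\kappa$ for some $e$.

In particular, a finite colouring of the nodes of $B$ has a colour class of rank $\ge\kappa$.
\end{lemma}
\bprf
Let $r_{e}$ be the rank function of $B_{e}$, extended by $r_{e}(\emptyset)=\|B_{e}\|$. For $s\le t$ let $\phi(s,t)$ be the natural sum over $e$ of the ordinals $r_{e}(\{u\le s:d(u,t)=e\})$. For fixed $s$ this takes finitely many values, so $\phi(s)=\max_{t}\phi(s,t)$ exists.

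If $s<s'$ and $t$ attains $\phi(s')$, then $\phi(s')=\phi(s',t)<\phi(s,t)\le\phi(s)$. Also $\phi(s)$ is less than the natural sum of the $\|B_{e}\|$. So that sum is at least $\kappa$, and hence so is one summand. For the last claim let $d(s,t)$ be the colour of $s$, and use the map $C\mapsto\max C$.
\eprf

\begin{lemma}\label{lem:profile}
Let $\|U\|\ge\kappa\cdot n$ and $v:U\to I$ with $I$ finite. There are $v_{1},\dots,v_{n}\in I$ such that for every $J\subseteq I$,
\[
\|v^{-1}[J]\|\ge\kappa\cdot|\{j:v_{j}\in J\}|.
\]
\end{lemma}
\bprf
We use induction on $n$, the case $n=0$ being trivial. Let $\|U\|\ge\kappa\cdot(n+1)$. By (b), the nodes $s$ of rank $\ge\kappa\cdot n$ form a forest of rank $\ge\kappa$. Colour each such $s$ by $v(s)$ together with an $n$-tuple that works for $U_{>s}$. Lemma \ref{lem:pigeon} gives a set $B$ of rank $\ge\kappa$ on which the tuple is a constant $(v_{1},\dots,v_{n})$ and $v(s)$ is a constant $v_{n+1}$.

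Let $l=|\{j\le n:v_{j}\in J\}|$. Above each $s\in B$ the set $v^{-1}[J]$ has rank $\ge\kappa\cdot l$. If $v_{n+1}\in J$, then $B\subseteq v^{-1}[J]$, and (a) gives rank $\ge\kappa\cdot l+\kappa$.
\eprf

Given a colouring $c(s,t)\in\{0,1\}$ of the pairs $s<t$ of a forest $U$, let $H_{i}(U)$ be the forest of non-empty chains all of whose pairs have colour $i$.

\begin{theorem}\label{th:Ramsey}
If $\|H_{0}(U)\|<\omega^{a+1}$ and $\|H_{1}(U)\|<\omega^{b+1}$, then $\|U\|<\omega^{(a\ns b)+1}$.
\end{theorem}
\bprf
We use induction on $a\ns b$. Let $\kappa=\omega^{a\ns b}$. For any coloured forest $V$ that satisfies the two assumptions we have
\begin{equation}\label{eq:full}
\|V\|\ge\kappa\ \Rightarrow\ \|H_{0}(V)\|\ge\omega^{a}\ \&\ \|H_{1}(V)\|\ge\omega^{b}.
\end{equation}
Indeed, suppose $0<\|H_{0}(V)\|<\omega^{a}$. Then $\|H_{0}(V)\|<\omega^{a'+1}$ for some $a'<a$, and the induction hypothesis gives $\|V\|<\omega^{(a'\ns b)+1}\le\kappa$. The other colour is symmetric.

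It suffices to show the following for all $V\subseteq U$ and $p,q<\omega$:
\begin{equation}\label{eq:side}
\|H_{0}(V)\|<\omega^{a}\cdot p\ \&\ \|H_{1}(V)\|<\omega^{b}\cdot q\ \Rightarrow\ \|V\|<\kappa\cdot3^{p+q}.
\end{equation}
We use side induction on $p+q$. The premise forces $p,q>0$. Let $k=3^{p+q-1}$, and suppose that the conclusion fails. Then $\|V\|\ge\kappa\cdot(2k+1)$. By (b), the set $B$ of nodes of rank $\ge\kappa\cdot2k$ in $V$ has $\|B\|\ge\kappa$.

For $t\in B$, colour each $u\in V_{>t}$ by the function $s\mapsto c(s,u)$ on $\{s\in B:s\le t\}$. Lemma \ref{lem:profile} yields such functions $v^{t}_{1},\dots,v^{t}_{2k}$. Put
\[
d(s,t)=(v^{t}_{1}(s),\dots,v^{t}_{2k}(s)).
\]
By Lemma \ref{lem:pigeon} there is $e\in\{0,1\}^{2k}$ with $\|B_{e}\|\ge\kappa$. By symmetry we may assume that $e$ has at least $k$ zeros.

For $C\in B_{e}$ let
\[
V_{C}=\{u\in V:u>\max C\ \&\ \forall s\in C\,(c(s,u)=0)\}.
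\]
If $t$ witnesses $C\in B_{e}$, then at least $k$ of the $v^{t}_{j}$ vanish on $C$. Hence $\|V_{C}\|\ge\kappa\cdot k$. Since $\|H_{1}(V_{C})\|<\omega^{b}\cdot q$, the side induction hypothesis gives $\|H_{0}(V_{C})\|\ge\omega^{a}\cdot(p-1)$.

Colour the pairs of $B_{e}$ by $c(\max C,\max C')$. Sending a chain $C_{1},\dots,C_{l}$ in $B_{e}$ to $\{\max C_{1},\dots,\max C_{l}\}$ defines strictly increasing maps $H_{i}(B_{e})\to H_{i}(V)$. So (\ref{eq:full}) applies to $B_{e}$, and $\|H_{0}(B_{e})\|\ge\omega^{a}$.

For $i=0$ the image chain is contained in $C_{l}$, so it can be continued by any member of $H_{0}(V_{C_{l}})$. Its rank in $H_{0}(V)$ is therefore at least $\omega^{a}\cdot(p-1)$. Now (a) gives $\|H_{0}(V)\|\ge\omega^{a}\cdot p$, contradicting the premise of (\ref{eq:side}).
\eprf

\noindent
({\bf Proof} of Theorem \ref{th:bounds}.2).
Write $\lambda=\omega^{\omega^{\xi}}$ with $\xi>0$, and let $\alpha<\lambda$.

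For $x<y<|\sigma|$ let $c_{\sigma}(x,y)$ be the $x$-th binary digit of $\sigma(y)$. Put $(\sigma,\tau)\in R$ if the lengths agree, $\tau$ is strictly increasing, and the entries $<|\sigma|$ of $\tau$ form a homogeneous set for $c_{\sigma}$. Then $\Phi_{R}$ is equivalent to $\RT$.

Let $U$ be $S_{R}(\alpha)$ without its nodes of length $0$, ordered by extension. Give the pair $(\sigma,\ell)<(\sigma',\ell')$ the colour $c_{\sigma'}(|\sigma|-1,|\sigma'|-1)$. Consider a homogeneous chain with lengths $n_{1}<\dots<n_{l}$ and last node $(\sigma,\ell)$. The sequence $\tau=\la n_{1}-1,\dots,n_{l}-1\ra$ lies in $R_{\sigma}$, and $\ell(\tau)$ decreases when the chain is extended. Hence $\|H_{i}(U)\|\le\alpha$ for both $i$. Choose $a<\omega^{\xi}$ with $\alpha<\omega^{a+1}$. Theorem \ref{th:Ramsey} gives
\[
\rho_{R}(\alpha)\le\|U\|+1<\omega^{(a\ns a)+1}<\lambda.
\]

For weak K\"onig's lemma define non-empty sets $L_{\sigma}$ of binary sequences of length $|\sigma|$. Let $L_{\la\ra}=\{\la\ra\}$. Let $L_{\sigma*\la i\ra}$ be the finite set coded by $i$, if this is a non-empty set of binary children of members of $L_{\sigma}$. Otherwise let it be the set of all such children. For $R=\{(\sigma,\tau):\tau\in L_{\sigma}\}$, the principle $\Phi_{R}$ is equivalent to weak K\"onig's lemma. For $|\sigma|\ge2$ we have $L_{\sigma}\subseteq R_{\sigma}$, and $\max\{\ell(\tau):\tau\in L_{\sigma}\}$ decreases when $(\sigma,\ell)$ is extended. So $\rho_{R}(\alpha)\le\alpha+2<\lambda$.
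\eprf

\noindent
({\bf Proof} of Proposition \ref{prp:sharp}.2).
Let $\Psi$ say that the infinite pigeonhole principle implies $\WO(\varepsilon_{0})$. The pigeonhole principle fails iff some bounded function takes each value finitely often. With the bound coded into the function, this is a $\Pi^{0}_{3}$-condition, so $\Psi$ has the required form. Over $\RCA$ the pigeonhole principle is equivalent to ${\rm B}\Sigma^{0}_{2}$ and follows from $\RT$ \cite{Hirst}. Hence $|\RCA+\RT+\Psi|>\varepsilon_{0}$.

Suppose $\RCA\not\vdash\WF(A)$. Take a nonstandard model of ${\rm I}\Sigma_{1}(Z)$ in which $Z$ is the graph of a descending sequence in $A$. We use the Paris--Kirby theorem \cite[section IV.1]{HP}, relativized to $Z$: the elements $\Sigma_{2}(Z)$-definable from a nonstandard parameter form a $\Sigma_{2}(Z)$-elementary substructure satisfying ${\rm I}\Sigma_{1}(Z)+\lnot{\rm B}\Sigma_{2}(Z)$. With its $\Delta_{1}(Z)$-definable sets, this substructure is a model of $\RCA+\Psi+\lnot\WF(A)$. Therefore $|\RCA+\Psi|=|\RCA|=\omega^{\omega}$.
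\eprf

\end{document}
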